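\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}

\title{Latin squares with pairwise intersecting transversals\\ and no pinned entry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An entry of a latin square that has transversals is pinned if it belongs to all of them. We prove that for $n=16$ and for every even $n\ge 20$, there is a latin square of order $n$ in which every two transversals intersect but no entry is pinned. This answers a question of Wormald and proves a conjecture of Ghafari and Wanless, previously confirmed by computer for $n=28$ and for even $n$ from $32$ to $10\,000$. Our square differs from the addition table of $\Z_n$ in at most $12$ rows, and we describe three of its transversals with empty intersection explicitly. We also show that for every $k$ and all sufficiently large even $n$, there is a latin square of order $n$ without pinned entries in which every $k$ transversals have a common entry.
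\end{abstract}

\section{Introduction}\label{s:intro}

In this paper, we construct latin squares whose transversals intersect pairwise, although no entry is common to all of them.

A latin square of order $n$ can be treated as a distance-$2$ MDS code in the Hamming graph $H(3,n)$, and its transversals are the subcodes of size $n$ and distance $3$. Disjoint transversals are of special interest because a square has an orthogonal mate if and only if it can be partitioned into transversals; see the survey \cite{Wan}. Almost all latin squares admit such a partition \cite{BM}. On the other hand, for every even $n\ge10$, there is a latin square of order $n$ with at least $\lfloor n/6\rfloor$ entries that belong to every transversal, while transversals do exist \cite{GW1}. Such entries are called pinned.

A pinned entry is the obvious reason for a square with transversals not to have two disjoint ones. Wormald asked whether it is the only reason. For even orders up to $8$, this is so, as noted in \cite{GW2} on the basis of \cite{EW}. Ghafari and Wanless \cite[Conjecture~3]{GW2} conjectured that for every even $n\ge 28$, there is a latin square of order $n$ with no two disjoint transversals and no pinned entry. For each of these orders except $30$, they constructed a square without two disjoint transversals. To show that no entry is pinned, one has to find several transversals with prescribed properties. This was done in \cite{GW2} by a randomized computer search for $n\le 10\,000$. The order $30$ and all larger orders than $10\,000$ remained open.

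Our main goal is to prove the conjecture. The corresponding theorem, which also covers the orders $16$, $20$, $22$, $24$, and $26$, is stated in Section~\ref{s:res} and proven in Section~\ref{s:proof}. The proof needs no computer and does not depend on the cases verified earlier.

The way to force the intersections is taken from \cite{GW2}: one modifies some rows of the cyclic square so that, by the so-called $\Delta$-lemma, every transversal must contain two of three special entries. We give this argument in Section~\ref{s:key}. The squares themselves are different. In \cite{GW2}, the number of modified rows grows linearly with $n$. We modify at most $12$ rows and place them so that the required transversals consist of a fixed finite part and two long linear pieces.

In Section~\ref{s:many}, we consider intersections of more than two transversals. We show that for large even orders, no fixed number $k$ has the property that a square in which every $k$ transversals meet must have a pinned entry.

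The notation is introduced in Section~\ref{s:pre}, and the modifications of rows are described in Section~\ref{s:strips}.

\section{Preliminaries}\label{s:pre}

Everywhere below, $n=2m$ and $m\ge 8$. A \emph{latin square} of order $n$ is a set $L$ of $n^2$ triples $(x,y,z)\in\Z_n^3$, called \emph{entries}, such that any two of them agree in at most one coordinate. The three coordinates are the \emph{row}, the \emph{column}, and the \emph{symbol} of the entry. A \emph{partial transversal} is a set of entries any two of which differ in all three coordinates; it is a \emph{transversal} if its size is $n$. If $L$ has transversals, then an entry that belongs to all of them is \emph{pinned}. When we say that a square has no pinned entry, we always mean that it has transversals and their intersection is empty.

The next lemma is the well-known $\Delta$-lemma; see \cite{Ev,WW} and \cite{Wan}.

\begin{lemma}\label{l:delta}
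Let $\Delta:L\to\Z$ satisfy $\Delta(x,y,z)\equiv z-x-y \pmod n$. Then the sum of the values of $\Delta$ over any transversal is congruent to $m$ modulo $n$.
\end{lemma}
\begin{proof}
In a transversal, each coordinate runs over $\Z_n$. The sum of all elements of $\Z_n$ is $m$, and $m-m-m\equiv m \pmod n$.
\end{proof}

By the \emph{level} of an entry $(x,y,z)$, we mean the difference $z-y\in\Z_n$. Every column contains every symbol once. So, for every pair $(b,y)\in\Z_n^2$, there is exactly one entry with level $b$ and column $y$; we denote it by $[b,y]$.

A set $U$ of $n$ pairs $(b,y)\in\Z_n^2$ will be called a \emph{frame} if both $y$ and $b+y$ run over $\Z_n$ when $(b,y)$ runs over $U$. This notion does not depend on the latin square.

\begin{lemma}\label{l:frame}
Let $U$ be a frame, and let $t\in\Z_n$. If the entries $[b,y+t]$, $(b,y)\in U$, of a latin square lie in different rows, then they form a transversal.
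\end{lemma}
\begin{proof}
Their columns $y+t$ are different, and so are their symbols $b+y+t$.
\end{proof}

\section{Strips}\label{s:strips}

In the addition table of $\Z_n$, the level of every entry equals its row. We will change this table by permuting the levels within small groups of rows.

A \emph{strip} is a set $R$ of integers, pairwise different modulo $n$, together with a function $\ell:R\times\Z_n\to R$ such that
\begin{itemize}
\item[(S1)] for every $y\in\Z_n$, the map $x\mapsto\ell(x,y)$ is a permutation of $R$;
\item[(S2)] for every $x\in R$, the map $y\mapsto y+\ell(x,y)$ is a permutation of $\Z_n$.
\end{itemize}
The elements of $R$, taken modulo $n$, are the rows of the strip. Given several strips with no common rows, we put $\ell(x,y)=x$ for all other rows $x$ and define
\begin{equation}\label{eq:L}
L=\{(x,\,y,\,y+\ell(x,y)) \mid x,y\in\Z_n\}.
\end{equation}
By (S1) and (S2), $L$ is a latin square. If $b$ is not a row of any of the strips, then the entry $[b,y]$ lies in the row $b$. Otherwise, it lies in the same strip as $b$, in the row $x$ with $\ell(x,y)\equiv b\pmod n$.

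For an entry of $L$ in the row $x$ and the column $y$, we define $\Delta$ as the integer $\ell(x,y)-x$. This function satisfies the hypothesis of Lemma~\ref{l:delta} and vanishes outside the strips. Denote by $\Delta^+(x)$ and $\Delta^-(x)$ its maximum and minimum in the row $x$. The numbers
$$\sum_{x\in R}\Delta^+(x)\qquad\mbox{and}\qquad -\sum_{x\in R}\Delta^-(x)$$
will be called the \emph{rise} and the \emph{fall} of the strip. An entry of a strip is \emph{marked} if it is the only entry of its row at which $\Delta$ attains the maximum.

We need three kinds of strips. In the tables below, we show the values of $\ell(x,y)-r$.

The strip $P(r,s)$, where $s$ is even and $0<s<n$, has two rows (such switchings of two rows are also used in \cite{GW2}):
$$
\begin{array}{c|cc}
 x & y \mbox{ even} & y\mbox{ odd}\\ \hline
 r & s & 0\\
 r+s & 0 & s
\end{array}
$$

The strip $S(r,E)$, where $E$ consists of one column or of two columns of the same parity, has three rows. With $c$ denoting an element of $E$, it is given by the table
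$$
\begin{array}{c|cc|cc}
 x & y\in E & y-1\in E & \mbox{other $y$, $y-c$ even} & \mbox{other $y$, $y-c$ odd}\\ \hline
 r   & 1 & 1 & 2 & 0\\
 r+1 & 2 & 0 & 1 & 1\\
 r+2 & 0 & 2 & 0 & 2
\end{array}
$$

The strip $Q(r,c)$, where $c\in\Z_n$, has four rows:
$$
\begin{array}{c|cccccc|cc}
 x\ \backslash\ y-c & 0&1&2&3&4&5 & \mbox{other even} & \mbox{other odd}\\ \hline
 r   & 3&0&0&2&0&1 & 2 & 0\\
 r+1 & 2&2&3&1&2&2 & 3 & 1\\
 r+2 & 0&1&2&0&3&0 & 0 & 2\\
 r+3 & 1&3&1&3&1&3 & 1 & 3
\end{array}
$$

\begin{lemma}\label{l:strips}
The three tables define strips, with the following properties.
\begin{itemize}
\item[(a)] $P(r,s)$ has rise $s$ and fall $s$.
\item[(b)] $S(r,E)$ has rise $3$ and fall $3$. If $E=\{c\}$, then its entry in the row $r+1$ and the column $c$ is marked.
\item[(c)] $Q(r,c)$ has rise $6$ and fall $4$. Its entry in the row $r$ and the column $c$ is marked, and so is its entry in the row $r+2$ and the column $c+4$.
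\item[(d)] There are no other marked entries. A row $x$ of a strip without a marked entry has at least $m-3$ entries with $\Delta=\Delta^+(x)$. A row $x$ with a marked entry has at least $m-3$ entries with $\Delta=\Delta^+(x)-1$.
\end{itemize}
\end{lemma}
\begin{proof}
Condition (S1) is seen from the columns of the tables.

To check (S2), we first apply the rule given by the last two columns of a table to all $y$. In every row, the two values of this rule have the same parity. Hence, the even and the odd columns are mapped bijectively onto different cosets of $2\Z_n$, and we get a permutation. This proves (S2) for $P(r,s)$. For the other two strips, it remains to see that the exceptional columns contain the same set of symbols as under this rule.

For $S(r,E)$, consider the columns $c$ and $c+1$, where $c\in E$. Subtracting $r+c$ from the symbols, we get the sets $\{1,2\}$, $\{1,2\}$, $\{0,3\}$ in the three rows, both for the actual values and for the rule.

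For $Q(r,c)$, the symbols in the columns $c,\ldots,c+5$, after subtracting $r+c$, are as follows:
$$
\begin{array}{c|c|c}
 x & \mbox{actual} & \mbox{by the rule}\\ \hline
 r   & 3,1,2,5,4,6 & 2,1,4,3,6,5\\
 r+1 & 2,3,5,4,6,7 & 3,2,5,4,7,6\\
 r+2 & 0,2,4,3,7,5 & 0,3,2,5,4,7\\
 r+3 & 1,4,3,6,5,8 & 1,4,3,6,5,8
\end{array}
$$
So, (S2) holds in all cases.

The intervals $[\Delta^-(x),\Delta^+(x)]$ for the successive rows are $[0,s]$, $[-s,0]$ in $P(r,s)$; $[0,2]$, $[-1,1]$, $[-2,0]$ in $S(r,E)$; and $[0,3]$, $[0,2]$, $[-2,1]$, $[-2,0]$ in $Q(r,c)$. This gives the rises and the falls. The marked entries are read from the tables.

Finally, at most three columns of each parity are exceptional, so each of the last two columns of a table describes at least $m-3$ columns of the square. The value of $\Delta$ required in (d) occurs in one of them, with one exception: the middle row of $S(r,E)$ with $|E|=2$, which is excluded in the convention below.
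\end{proof}

In (d), and only there, the count of entries with $\Delta=\Delta^+(x)$ is not claimed for the middle row of $S(r,E)$ with $|E|=2$. This row has exactly two such entries and hence no marked one. We will use (d) only for strips with $|E|=1$.

\section{Main results}\label{s:res}

We can now state the main theorem; its proof occupies Sections~\ref{s:key} and~\ref{s:proof}.

\begin{theorem}\label{th:main}
Let $n=16$ or let $n\ge20$ be even. There is a latin square $L_n$ of order $n$ with three distinguished entries such that
\begin{itemize}
\item[(i)] every transversal of $L_n$ contains at least two of the distinguished entries;
\item[(ii)] $L_n$ has three transversals with empty intersection.
\end{itemize}
The square $L_n$ differs from the addition table of $\Z_n$ in at most $12$ rows.
\end{theorem}

\begin{corollary}[the conjecture of Ghafari and Wanless]\label{c:conj}
For every even $n\ge28$, there is a latin square of order $n$ that has no two disjoint transversals and no pinned entry.
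\end{corollary}
\begin{proof}
Two subsets of size at least $2$ of a $3$-set intersect. So, by (i), every two transversals of $L_n$ intersect. By (ii), no entry is pinned.
\end{proof}

\section{A key proposition}\label{s:key}

The following form of the argument from \cite{GW2} will be applied twice.

\begin{proposition}\label{p:key}
Let a latin square \eqref{eq:L} be constructed from strips whose rises sum to $m+1$ and whose falls sum to less than $m$. Then every transversal contains all marked entries except at most one.
\end{proposition}
\begin{proof}
Let $\sigma$ be the sum of the values of $\Delta$ over a transversal. The transversal has one entry in every row; hence, $-m<\sigma\le m+1$. By Lemma~\ref{l:delta}, $\sigma\equiv m\pmod{2m}$, and so $\sigma=m$. That is, $\sigma$ is less than $\sum_x\Delta^+(x)$ by exactly $1$. It follows that in all rows but one, the transversal has an entry with $\Delta=\Delta^+(x)$. If such a row contains a marked entry, then this is the entry of the transversal.
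\end{proof}

\begin{remark}
For the strips $P$ and $S$, the rise equals the fall. With these strips only, the value $\sigma=-m$ would not be excluded. One strip $Q$ is enough to exclude it, and this strip also supplies two marked entries.
\end{remark}

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We have $m=8$ or $m\ge10$. Define $L_n$ by \eqref{eq:L}, using the strips
$$Q(3,3)\qquad\mbox{and}\qquad S(m+6,\{m+6\})$$
and, depending on $m$, the following additional strips:
$$
\begin{array}{l|l}
 m=8 & \mbox{none}\\
 m\ge10 \mbox{ even} & P(8,m-8)\\
 m=11 & S(9,\{8,12\})\\
 m\ge13 \mbox{ odd} & S(9,\{8,12\}) \mbox{ and } P(m+11,m-11).
\end{array}
$$
The first two strips occupy the rows $3,4,5,6$ and $m+6,m+7,m+8$. The additional strips occupy the rows $8,m$, the rows $9,10,11$, and the rows $m+11,0$, respectively. In each of the four cases, the rows used are different modulo $n$, and there are at most $12$ of them.

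By Lemma~\ref{l:strips}, in each case the rises sum to $m+1$ and the falls sum to $m-1$. The entries
$$(3,3,9),\qquad (5,7,13),\qquad (m+7,m+6,14)$$
are marked. So, (i) follows from Proposition~\ref{p:key}. We prove (ii) in three steps.

\medskip
\emph{Step 1: three frames.} For $i=1,2,3$, we define
$$U_i=\{(\alpha_i(y),y)\mid 0\le y<m\}\ \cup\ \{(m+\beta_i(y),m+y)\mid 0\le y<m\}.$$
For $0\le y\le7$, the values of $\alpha_i$ and $\beta_i$ are shown in the left part of the next table. The right part shows the sums $\alpha_i(y)+y$ and $\beta_i(y)+y$.
$$
\begin{array}{c|cccccccc|rrrrrrrr}
 y & 0&1&2&3&4&5&6&7 & 0&1&2&3&4&5&6&7\\ \hline
 \alpha_1 & 0&6&1&2&6&7&5&6 & 0&7&3&5&10&12&11&13\\
 \beta_1  & 1&3&0&5&2&4&8&8 & 1&4&2&8&6&9&14&15\\ \hline
 \alpha_2 & 0&7&1&2&5&6&6&6 & 0&8&3&5&9&11&12&13\\
 \beta_2  & 1&3&0&4&2&5&8&8 & 1&4&2&7&6&10&14&15\\ \hline
 \alpha_3 & 0&6&2&6&1&6&6&7 & 0&7&4&9&5&11&12&14\\
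 \beta_3  & 1&2&0&3&4&5&7&8 & 1&3&2&6&8&10&13&15
\end{array}
$$
For $8\le y<m$, the values do not depend on $i$. If $m$ is even, we put
$$\alpha_i(y)=y+1,\qquad \beta_i(y)=y.$$
If $m$ is odd, we put
\begin{gather*}
\alpha_i(8)=11,\quad \alpha_i(9)=8,\quad \alpha_i(10)=11,\qquad \beta_i(y)=y\quad (y=8,9,10),\\
\alpha_i(y)=y,\qquad \beta_i(y)=y+1\qquad(11\le y<m).
\end{gather*}
(The linear pieces are those of the usual partial transversal of size $n-1$ in the cyclic square.)

Every column occurs in $U_i$ once. Modulo $n$, the sums of the coordinates of the pairs from $U_i$ are the numbers $\alpha_i(y)+y$ and $\beta_i(y)+y$. For $0\le y\le7$, they run over $0,\ldots,15$, by the table. If $m$ is odd, then the values $y=8,9,10$ give $19,17,21$ and $16,18,20$. Every other $y$ gives $2y$ and $2y+1$. So, $U_i$ is a frame.

\medskip
\emph{Step 2: three transversals.} Put $t_1=0$, $t_2=-2$, $t_3=2$, and
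$$T_i=\{[b,y+t_i]\mid (b,y)\in U_i\}.$$
By Lemma~\ref{l:frame}, it is sufficient to show that $T_i$ meets every row.

We first list the levels of $U_i$. The part $0\le y\le7$ contains each of the levels
$$0,\ 1,\ 2,\ 7,\ m,\ m+1,\ \ldots,\ m+5$$
once, four pairs with levels in $\{5,6\}$, and two pairs with levels in $\{m+7,m+8\}$. If $m\ge10$ is even, the remaining levels are
$$9,\ldots,m\qquad\mbox{and}\qquad m+8,\ldots,2m-1.$$
If $m$ is odd, they are $8$, $11$, $11$, $m+8$, $m+9$, $m+10$ and, provided $m\ge13$,
$$11,\ldots,m-1\qquad\mbox{and}\qquad m+12,\ldots,2m.$$
In all cases, every row that does not belong to a strip occurs as a level, and hence meets $T_i$. Now consider the strips.

(a) \emph{The strip $Q(3,3)$.} From the definition of this strip, we find the rows of the corresponding entries:
$$
\begin{array}{c|l|l}
 & \mbox{entries} & \mbox{their rows}\\ \hline
 T_1 & [6,1],\ [6,4],\ [5,6],\ [6,7] & 4,\ 6,\ 3,\ 5\\
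 T_2 & [5,2],\ [6,3],\ [6,4],\ [6,5] & 5,\ 3,\ 6,\ 4\\
 T_3 & [6,3],\ [6,5],\ [6,7],\ [6,8] & 3,\ 4,\ 5,\ 6
\end{array}
$$

(b) \emph{The strip $S(m+6,\{m+6\})$.} Apart from the two pairs with $y=6,7$, each frame contains the pair $(m+8,m+8)$. Indeed, for $m>8$ we have $\beta_i(8)=8$, and for $m=8$ this pair is $(0,0)=(\alpha_i(0),0)$. After subtracting $m$ from the levels, the columns, and the rows, we get
$$
\begin{array}{c|l|l}
 & \mbox{entries} & \mbox{their rows}\\ \hline
 T_1 & [8,6],\ [8,7],\ [8,8] & 7,\ 8,\ 6\\
 T_2 & [8,4],\ [8,5],\ [8,6] & 6,\ 8,\ 7\\
 T_3 & [7,8],\ [8,9],\ [8,10] & 7,\ 8,\ 6
\end{array}
$$

(c) \emph{The strip $S(9,\{8,12\})$, $m$ odd.} In $U_i$, the level $11$ occurs in the columns $8$ and $10$ and in one odd column. The last one is $11$ if $m\ge13$, and it is $m+2=13$ if $m=11$. Exactly one of the even columns $8+t_i$ and $10+t_i$ belongs to $\{8,12\}$. The entry of level $11$ in that column lies in the row $10$, and the entry in the other one lies in the row $9$. In every odd column, the entry of level $11$ lies in the row $11$.

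(d) \emph{The strips $P$.} If $m\ge10$ is even, then the level $m$ occurs in $U_i$ in the columns $m-1$ and $m+2$. If $m\ge13$ is odd, then the level $2m\equiv0$ occurs in the columns $2m-1$ and $0$. In both cases, the two columns have different parities. So, the two entries of $T_i$ lie in the two different rows of the strip.

Thus, $T_1$, $T_2$, and $T_3$ are transversals.

\medskip
\emph{Step 3: the intersection.} A common entry of $T_2$ and $T_3$ has the form $[b,y+2]$, where $(b,y)\in U_3$ and $(b,y+4)\in U_2$. We compare the columns of the two frames level by level.

Suppose that a level occurs exactly once in each of $U_3$ and $U_2$. Then the two columns coincide, except for the levels $1$, $2$, $7$, $m+2$, $m+3$, $m+4$. For these levels, the column in $U_2$ minus the column in $U_3$ is $-2$, $1$, $-6$, $3$, $-2$, $-1$, respectively. None of these numbers is $4$ modulo $n$, because $n\ge16$.

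The levels $5$ and $m+7$ occur in only one of the two frames. For each of the levels considered in (c) and (d), and for the level $m+8$, all the columns belong to one of the sets
$$\{8,10,11\},\quad\{8,10,13\},\quad\{m-1,m+2\},\quad\{-1,0\},\quad\{m+6,m+7,m+8\}.$$
None of these sets contains two elements with difference $4$ modulo $n$.

There remains the level $6$. It has the columns $1,3,5,6$ in $U_3$ and the columns $5,6,7$ in $U_2$. We conclude that
$$T_2\cap T_3=\{[6,3],[6,5]\}.$$
The entries of level $6$ in $T_1$ are $[6,1]$, $[6,4]$, and $[6,7]$. Hence, $T_1\cap T_2\cap T_3=\emptyset$, which proves (ii).
\end{proof}

\begin{remark}
Following \cite{GW2}, call a transversal dominant if it intersects every other transversal. In $L_n$, all transversals are dominant. The smallest set of entries that meets every transversal of $L_n$ has size exactly two.
\end{remark}

\section{Common entries of several transversals}\label{s:many}

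In $L_n$, three transversals are enough to show that no entry is pinned. In this section, we show that no fixed number of transversals is enough in general.

\begin{theorem}\label{th:many}
For every $k\ge2$ and every sufficiently large even $n$, there is a latin square of order $n$ that has no pinned entry and in which every $k$ transversals have a common entry.
\end{theorem}

Instead of explicit frames, we use the following special case of a theorem of M\"uyesser and Pokrovskiy (in their notation, $G=\Z_n$ and $p=1$).

\begin{lemma}[{\cite[Theorem~1.1]{MP}}]\label{l:MP}
For every $h$, the following holds if $n$ is sufficiently large. Let $X,Y,Z\subseteq\Z_n$ satisfy $|X|=|Y|=|Z|\ge n-h$ and
$$\sum_{x\in X}x+\sum_{y\in Y}y=\sum_{z\in Z}z\quad\mbox{in }\Z_n.$$
Then there is a bijection $\varphi:X\to Y$ such that $x\mapsto x+\varphi(x)$ is a bijection from $X$ to $Z$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:many}]
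Choose $K\in\{k-1,k\}$ such that $s=m-3K-5$ is even. For large $n$, the strips
$$Q(0,0),\qquad S(3i+1,\{10i\})\quad(i=1,\ldots,K),\qquad P(3K+4,s)$$
have no common rows. Let $L$ be the corresponding square \eqref{eq:L}. The rises sum to $6+3K+s=m+1$, and the falls sum to $m-1$. The marked entries are
$$(0,0,3),\qquad(2,4,7),\qquad(3i+2,\,10i,\,13i+3)\quad(i=1,\ldots,K).$$
For large $n$, they form a partial transversal, of size $K+2\ge k+1$. By Proposition~\ref{p:key}, each transversal misses at most one of them. So, any $k$ transversals have a common marked entry.

It remains to find, for an arbitrary entry $e$, a transversal that does not contain $e$. Choose a marked entry $p$, taking $p=e$ if $e$ is marked. We build a partial transversal $F$, starting from all marked entries except $p$. Then we add, one by one,
\begin{itemize}
\item an entry with $\Delta=\Delta^+(x)-1$ in the row $x$ of $p$;
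\item an entry with $\Delta=\Delta^+(x)$ in every row $x$ of a strip that has no marked entry;
\item an entry in the row of $e$, if this row does not belong to a strip.
\end{itemize}
By Lemma~\ref{l:strips}(d), each time there are at least $m-3$ candidates. An entry chosen earlier shares a column or a symbol with at most two of them, and the total number of steps is bounded in terms of $k$. So, for large $n$, all the entries can be chosen so that $F$ is a partial transversal and $e\notin F$.

The set $F$ has at most $3K+7$ entries. It meets the row of $e$ and all rows of the strips, and the sum of $\Delta$ over $F$ is $(m+1)-1=m$. Let $X$, $Y$, and $Z$ be the sets of rows, columns, and symbols not used in $F$. In $\Z_n$, we have
$$\sum_{x\in X}x+\sum_{y\in Y}y-\sum_{z\in Z}z\ =\ m+\sum_{(x,y,z)\in F}(z-x-y)\ =\ m+m\ =\ 0.$$
Take $\varphi$ from Lemma~\ref{l:MP}. The rows from $X$ are rows of the addition table of $\Z_n$, so the triples $(x,\varphi(x),x+\varphi(x))$, $x\in X$, are entries of $L$. Together with $F$, they form a transversal. Its entry in the row of $e$ belongs to $F$ and hence differs from $e$.
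\end{proof}

\section{Conclusion}

We have proven that latin squares with pairwise intersecting transversals and no pinned entry exist for the order $16$ and for all even orders starting from $20$. This settles the conjecture of Ghafari and Wanless. Since there are no such squares of even order at most $8$, the only even orders left undecided are $10$, $12$, $14$, and $18$.

For large even orders, we have shown that pairwise intersection can be replaced by $k$-wise intersection, for any fixed $k$. That proof gives no reasonable bound on the order, and it would be interesting to know how large $k$ can be for a given $n$.

Our method does not apply to odd orders. There, the sum in the $\Delta$-lemma is $0$ modulo $n$, a value attained already by the unmodified entries. We do not know whether there are latin squares of arbitrarily large odd order without two disjoint transversals.

\end{document}
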